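\documentclass[aps,prl,twocolumn,nofootinbib]{revtex4-1}
\usepackage{amssymb,amsmath,bm}

\begin{document}

\title{Once or many times: Counting the re-entrant transitions that chemotaxis can drive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how often a Turing instability can appear and disappear as the strength of chemotaxis is raised in an infinite reaction-diffusion system of $N$ species. When one pair of species is mutually chemotactic, the largest possible number of Turing windows enclosed by stable uniform states is exactly $N-2$, for reciprocal and nonreciprocal coupling alike. A uniform--patterned--uniform sequence therefore requires three species, and with two it can only be a finite-size effect. When all pairs may be coupled, the largest number is $3N^2/8+O(N)$. The networks that reach these values are well posed and free of oscillatory instabilities. With suitable mass-action kinetics they form stable stationary patterns in every window in a long one-dimensional box.
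\end{abstract}

\maketitle

A uniform mixture of reacting species can be destabilized by transport, and the resulting Turing patterns are a standard example of order far from equilibrium~\cite{turing,cross}. Usually a control parameter crosses one threshold and the pattern then stays. The transition is called re-entrant when a further change in the same direction restores the original state. A single parameter can then switch spatial order both on and off.

Chemotaxis, the drift of one species along the gradient of another, is a natural candidate for such a parameter~\cite{ks,hillen}. Karmakar and Basu recently analyzed two species with mutual chemotaxis~\cite{kb1,kb2}. They found that the selected wavevector can vary nonmonotonically with the coupling, and argued that re-entrance should follow when the selected wavelength crosses the system size. Their simulations of a chemotactic Selkov model show nonmonotonic pattern amplitudes. Other recent studies treat the onset of chemotactic patterns~\cite{monti}, competing chemotactic interactions~\cite{datta} and random taxis among many species~\cite{taxis}. It is also known how to design a many-species cross-diffusion system with a Turing or wave instability at a chosen wavelength~\cite{vck}. Stability intervals of a single parameter-dependent matrix have been counted in control theory~\cite{gp}, but a spatially extended system must be stable at all wavevectors at once. To our knowledge, the number of re-entrant transitions that chemotaxis can produce has not been determined.

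Here we find this number for arbitrary kinetics and any number $N$ of species, with no reliance on a finite system size. We obtain it exactly for one chemotactic pair, and to leading order in $N$ for general couplings. The upper bounds come from the topology of the neutral stability curve, and the lower bounds from explicit networks. The model of Ref.~\cite{kb1} is the case $N=2$, for which we list all possible sequences of transitions. All results are analytical.

We start from the equations
\begin{equation}
\partial_t\rho_i=f_i(\bm\rho)+D_i\nabla^2\rho_i+\xi\sum_{j\ne i}\chi_{ij}\bm\nabla\cdot(\rho_i\bm\nabla\rho_j)
\label{model}
\end{equation}
for densities $\rho_1,\dots,\rho_N$. Here $D_i>0$, the $\chi_{ij}$ are fixed, and $\xi$ sets the strength of chemotaxis. Let $\bm\rho^0$ be a positive zero of the reaction terms, with Jacobian $F$. The growth rates of a perturbation with wavevector $k$ are the eigenvalues of $-M$, where
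\begin{equation}
M(q,s)=qD+sX-F,\qquad q=k^2,\quad s=q\xi .
\label{M}
\end{equation}
In this expression $D={\rm diag}(D_i)$, $X_{ij}=\rho_i^0\chi_{ij}$ and $X_{ii}=0$. Every real matrix $F$ is the Jacobian of some mass-action kinetics; see Eq.~(\ref{kin}). We write $P(q,s)=\det M$, a polynomial of degree $N$.

We call a matrix {\it damped} if all its eigenvalues have positive real parts. A value of $\xi$ is {\it uniform} if $M(q,q\xi)$ is damped for all $q\ge0$. We consider only {\it well-posed} sweeps of $\xi$, along which $D+\xi X$ stays damped. This excludes the instability at arbitrarily short wavelengths that strong reciprocal chemotaxis produces~\cite{kb1}. A sweep has $W$ {\it Turing windows} if it contains uniform values $\xi_0<\dots<\xi_W$, and between every two consecutive ones a value at which $P(q,q\xi)=0$ for some $q>0$. In the $(q,s)$ plane each $\xi$ is a ray from the origin. The polynomial $P$ is positive on the uniform rays, near the origin, and at large $q$ throughout the sweep. It has a zero in each wedge between consecutive uniform rays.

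Let $W_{\rm all}(N)$ be the largest $W$ over all systems (\ref{model}). Let $W_{\rm pair}(N)$ be the largest $W$ when only $\chi_{12}$ and $\chi_{21}$ may be nonzero. Our first result is
\begin{equation}
W_{\rm pair}(N)=N-2\qquad (N\ge2).
\label{res1}
\end{equation}
This value is reached both with $\chi_{12}=\chi_{21}$ and with $\chi_{12}=-\chi_{21}$, the fully reciprocal and extreme nonreciprocal cases of Ref.~\cite{kb1}. Our second result is
\begin{equation}
\frac{3n^2-9n+2}{2}\le W_{\rm all}(N)\le\frac{3N^2-3N+2}{8},
\label{res2}
\end{equation}
where $n=\lfloor(N-3)/2\rfloor$ and the lower bound is for $N\ge9$. Hence $W_{\rm all}=3N^2/8+O(N)$. In the networks that give the lower bounds, $\xi=0$ is uniform and every window contains a growing stationary mode.

We first prove $W_{\rm pair}\le N-2$. Put $\kappa=X_{12}X_{21}$, and let $A(q)$ be the block of $M$ that belongs to species $3,\dots,N$, with $\det A=1$ if $N=2$. Then
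\begin{equation}
P=P_0(q)+sP_1(q)+s^2P_2(q),\qquad P_2=-\kappa\det A,
\end{equation}
with $\deg P_0=N$ and $\deg P_1\le N-2$. If $\kappa=0$, then $P$ is affine in $s$ and cannot vanish between two uniform rays, so one-way chemotaxis gives no window. If $\kappa\neq0$, the discriminant $\delta(q)=P_1^2-4P_0P_2$ has degree $2N-2$, and its leading coefficient has the sign of $\kappa$.

The zeros of $P$ in the $j$th wedge form a nonempty compact set. Let $I_j$ be its projection on the $q$ axis. For $q\in I_j$, the quadratic $P(q,\cdot)$ is positive on both sides of the wedge and vanishes in between. Thus $P_2(q)>0$, $\delta(q)\ge0$, and both roots lie in this wedge. The sets $I_j$ are therefore disjoint. By continuity of the roots, any $q$ near $I_j$ with $\delta(q)\ge0$ also lies in $I_j$. So $I_j$ contains a whole connected component of $\{\delta\ge0\}$, which is a bounded interval or a point. Since $\delta<0$ on both sides of this component, it carries at least two roots of $\delta$, counted with multiplicity. It follows that $W\le N-1$.

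The last window is ruled out by a topological obstruction. Suppose that $W=N-1$. The chosen components then carry all roots of $\delta$, so $\delta<0$ outside them. In particular $\kappa<0$. Now $\delta\ge0$ wherever $P$ or $P_2$ vanishes. Hence $A(q)$ is invertible for every real $q$, and all real zeros of $P$ lie inside the triangle bounded by the rays $\xi_0$, $\xi_W$ and a line of large constant $q$. On the boundary of this triangle $M$ is damped. The deformation $(1-\tau)M+\tau I$, $0\le\tau\le1$, therefore contracts this loop of matrices within the invertible matrices.

We can also expand the loop to a large circle in the $(q,s)$ plane without meeting a zero of $P$. Block elimination gives $M=L_1\,{\rm diag}(\Sigma,A)\,L_2$, where $L_1,L_2$ are unit triangular and depend on $q$ alone, and
\begin{equation}
\Sigma=\begin{pmatrix}D_1q&X_{12}s\\X_{21}s&D_2q\end{pmatrix}+O(1).
\end{equation}
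The remainder is bounded because $A^{-1}$ is bounded on the real axis. The factors that depend only on $q$ can be deformed to constants. As $\kappa<0$, the loop traced by $\Sigma$ deforms to a rotation by $2\pi$. A full rotation of one plane generates the nontrivial fundamental group of $SO(N)$, so it cannot be contracted within the invertible real matrices. This contradiction proves $W\le N-2$.

For two species with stable kinetics this settles the possible sequences of transitions. The trace of $M$ is positive, so no oscillatory instability occurs. A well-posed $\xi$ is uniform exactly when
\begin{equation}
B_0+B_1\xi<2\sqrt{(D_1D_2-\kappa\xi^2)\det F},
\label{two}
\end{equation}
where $B_0=D_2F_{11}+D_1F_{22}$ and $B_1=-X_{12}F_{21}-X_{21}F_{12}$. This is the usual threshold, given for Selkov kinetics in Ref.~\cite{kb2}. Since $W=0$, the uniform values form an interval. A uniform--patterned--uniform sequence in a two-species model is thus necessarily a finite-size effect.

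For $\kappa\le0$ the right side of (\ref{two}) is convex in $\xi$. The remaining values of $\xi$ then form an interval as well, and there is at most one transition. For $\kappa>0$ the well-posed range is $|\xi|<\xi_*=\sqrt{D_1D_2/\kappa}$. Setting $\xi=\xi_*\sin\vartheta$ in (\ref{two}) shows that this range contains a patterned--uniform--patterned sequence if and only if
\begin{equation}
|B_1|\xi_*<B_0<\sqrt{B_1^2\xi_*^2+4D_1D_2\det F}.
\end{equation}
The first inequality makes both ends unstable, and the second leaves a uniform interval between them.

We now turn to the lower bounds. Both use a slow species to make the sign of $P$ the only stability criterion, in the spirit of the row scaling of Fisher and Fuller~\cite{ff}. Suppose that $D=I$, and that the block of $M$ belonging to species $2,\dots,N$ has eigenvalues $q+r_l$ with constants $r_l>0$. Multiply the first row of $M$ by $\epsilon>0$, which slows down species 1. The matrix $M(q,q\xi)/(1+q)$ extends continuously to the compact set $0\le q\le\infty$, $0\le\xi\le\xi_{\max}$, and equals $D+\xi X$ at $q=\infty$. At $\epsilon=0$ its eigenvalues are $0$ and $(q+r_l)/(1+q)$, and the latter are bounded away from zero.

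For small $\epsilon$, uniformly on this set, $N-1$ eigenvalues therefore keep positive real parts. The remaining one is simple and real, and so has the sign of $P/(1+q)^N$. No oscillatory instability occurs. To obtain $W$ windows it is now enough to find a matrix of this type for which $P/(1+q)^N$ is positive at $q=\infty$ and on $W+1$ rays, and negative somewhere in each wedge between them.

Consider one pair, with $N\ge3$ and $\xi_{\max}=1$. Choose any distinct values $\xi_1^*,\dots,\xi_{N-2}^*$ in $(0,1)$, put $q_j=1/\xi_j^*$, and define
\begin{equation}
T(q)=\prod_{j=1}^{N-2}(q-q_j),\qquad U(q)=\prod_{l=2}^{N-2}(q+l).
\end{equation}
Let $Y(q)$ be the polynomial of degree at most $N-4$ with $Y(-l)=\sqrt{l-1}\,T(-l)$ for $l=2,\dots,N-2$. For $N=3$ we take $U=1$ and $Y=0$. Then $C=[Y^2+(1+q)T^2]/U$ is a monic polynomial of degree $N$. With $\sigma=K(s-1)$, the polynomial $P_*=U\sigma^2+2Y\sigma+C$ satisfies
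\begin{equation}
UP_*=(U\sigma+Y)^2+(1+q)T^2.
\label{sos}
\end{equation}
For $q\ge0$ it is nonnegative, and it vanishes only at the $N-2$ points $q=q_j$, $s=1-Y(q_j)/[KU(q_j)]$. For large $K$ these lie on distinct rays close to the $\xi_j^*$. Moreover $P_*/(1+q)^N=1$ at $q=\infty$. Hence, for small $\eta>0$ and either sign,
\begin{equation}
P=P_*-\eta-\kappa q^{N-2}s^2,\qquad\kappa=\pm\eta^2,
\end{equation}
has the required sign pattern with $W=N-2$.

It remains to find a network with this determinant. By (\ref{sos}), $P_*$ has two distinct real roots in $s$ whenever $q<-1$ and $U(q)\ne0$. Fix $N-1$ such values $q=-r_l$. For small $\eta$, $P(-r_l,s)$ is still a quadratic with real roots $\mu_l,\mu_l'$. The $s$-dependent terms of $P$ have degree at most $N-2$ in $q$, so partial fractions give
\begin{equation}
\frac{P}{\prod_l(q+r_l)}=q+\alpha_0-\sum_{l=1}^{N-1}\frac{\alpha_l(s-\mu_l)(s-\mu_l')}{q+r_l}
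\end{equation}
with real constants $\alpha_l$. Comparing the terms in $s^2$ at large $q$ yields $\sum_{l\ge1}\alpha_l=\kappa$. Thus $P$ is the determinant of the matrix whose nonzero entries are
\begin{eqnarray}
&&M_{11}=q+\alpha_0,\qquad M_{l+1,l+1}=q+r_l,\nonumber\\
&&M_{1,l+1}=\alpha_l(s-\mu_l),\qquad M_{l+1,1}=s-\mu_l'.
\end{eqnarray}
In the space of species $2,\dots,N$, take as a new basis the vector $(1,\dots,1)$ followed by a basis of the vectors orthogonal to $(\alpha_1,\dots,\alpha_{N-1})$. This is a basis because $\kappa\ne0$. The change preserves $D=I$, and leaves $X_{12}=\kappa$ and $X_{21}=1$ as the only nonzero entries of $X$. After slowing down species 1, the choice $\rho_1^0=\epsilon|\kappa|$, $\rho_2^0=1$ gives $\chi_{12}=\pm1$ and $\chi_{21}=1$. This completes the proof of (\ref{res1}). It also shows that the windows can be made arbitrarily narrow and placed arbitrarily close to prescribed couplings.

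A three-species example that can be checked by hand is
\begin{equation}
M=\begin{pmatrix}\epsilon(q-\frac{13}{2})&\epsilon(s-3)&\epsilon(\eta-19)\\3-s&q+2&8\\1&0&q+2\end{pmatrix}.
\end{equation}
With $z=q+2$, its determinant obeys
\begin{equation*}
\frac{zP}{\epsilon}=[z(s-3)+4]^2+(z-4)^2\Big(z^2-\frac z2-1\Big)-\eta z^2.
\end{equation*}
For small $\eta$ and $\epsilon$, raising $\xi$ from $0$ to $2$ switches on an instability with $k^2\approx2$ near $\xi=1$, and then switches it off.

We next allow all couplings and prove the upper bound in (\ref{res2}). The homogeneous polynomial
\begin{equation}
H=\det[-t_0F+t_1(D+\xi_0X)+t_2(D+\xi_WX)]
\end{equation}
has degree $N$. It is positive on the three sides of the projective triangle $t_i\ge0$, and on the $W-1$ segments that represent the other uniform rays. It has a zero in each of the $W$ cells between these segments. The substitution $t_i=x_i^2$ gives a polynomial of degree $2N$ on the real projective plane. The sides and segments become $2W+1$ lines, which cut the plane into $4W$ cells. Subtract a small multiple of $(x_0^2+x_1^2+x_2^2)^N$ and then perturb generically. The zero set is now a nonsingular curve of degree $2N$ that misses the lines and meets every cell. Its components are ovals, that is, closed curves bounding disks. A disk cannot contain a projective line, so each cell holds an oval that no other oval encloses.

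An oval is called even or odd according to the number of ovals enclosing it. Let $\nu_e$ count the even ovals, and let $\nu_o$ count the odd ovals that enclose at least one oval. Arnold's strengthening of Petrovsky's inequality~\cite{petrovsky,arnold,viro} implies that every nonsingular real plane curve of degree $2N$ satisfies
\begin{equation}
\nu_e-\nu_o\le\tfrac32N(N-1)+1.
\end{equation}
Each oval counted by $\nu_o$ immediately encloses an even oval that is not outermost, and these even ovals are distinct. Hence $4W\le\nu_e-\nu_o$, which is the claimed bound.

To approach this bound we need a polynomial of degree $2n$ with about $3n^2/2$ small negative regions. The best construction known to us is that of Brugall\'e, Degtyarev, Itenberg and Mangolte~\cite{bdim}, with about $4n^2/3$ isolated zeros. It would give only $N^2/3$ windows. We instead perturb a square, an idea that goes back to Hilbert~\cite{hilbert}. The squared polynomial defines a rational curve with many isolated real points, modeled on the Harnack curves of Refs.~\cite{ko,bdim}. We arrange for a polynomial of degree six to separate these points from the continuous branch of the curve.

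Fix $n\ge3$ and a large $\lambda$, put $b_j=\lambda^{2j}$ and $u_j=t/(t+b_j)$, and define
\begin{equation}
x(t)=\sum_{j=1}^n(-1)^{j-1}u_j,\qquad y(t)=\prod_{j=1}^nu_j .
\label{curve}
\end{equation}
These functions have a common denominator of degree $n$. They therefore parametrize an irreducible real curve $R(x,y)=0$ with $\deg R\le n$. The parametrization is generically one-to-one, because $y$ vanishes only at $t=0$ and $x'(0)\ne0$. The real points of the curve thus consist of the {\it branch}, traced by real $t$ including $t=\infty$, and finitely many further points.

Let $e_j=0$ for even $j$ and $e_j=1$ for odd $j$. For $1\le j<n$ and $b_j\le|t|\le b_{j+1}$, write $t=\lambda^{2j+1}w$ and $v=w+1/w$. Then
\begin{eqnarray}
&&x=e_j+(-1)^jg+O(\lambda^{-2}),\label{xg}\\
&&g=\frac{b_j}{t+b_j}+\frac{t}{t+b_{j+1}}=\frac{\lambda v+2}{\lambda v+\lambda^2+1}.\nonumber
\end{eqnarray}
For real $t$ in this range, either $2/(\lambda+1)\le g\le2/3$ or $g\le-2/(\lambda-1)$. Put $c=2\cos(\pi/n)<2$. This part of the branch then avoids the two strips $|x|\le c/\lambda$ and $|x-1|\le c/\lambda$.

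Equation (\ref{xg}) also holds for $|t|\le b_1$, with $j=0$ and $g=u_1$, and for $|t|\ge b_n$, with $j=n$ and $g=1-u_n$. In both cases $g\le1/2$ for real $t$, so entering a strip requires $g=O(1/\lambda)$. In the first case this gives $t=O(\lambda)$ and $y=O(\lambda^{-n^2})$. In the second it gives $y=1+O(1/\lambda)$.

Complex values of $t$ give further real points inside the strips. Put $m=n-j$, with $2\le m\le n-1$. As $\lambda\to\infty$,
\begin{equation}
(-1)^j\lambda(x-e_j)\to w+1/w,\qquad\lambda^{m^2}y\to w^m,
\end{equation}
locally uniformly for $w\ne0$, and hence also with derivatives. The curves ${\rm Im}(w+1/w)=0$ and ${\rm Im}\,w^m=0$ cross transversally at $w=e^{i\pi l/m}$, $0<l<m$. These crossings persist for large $\lambda$ and give real points with
\begin{equation}
(-1)^j\lambda(x-e_j)\simeq2\cos\frac{\pi l}{m},\qquad|y|\simeq\lambda^{-m^2}.
\label{nodes}
\end{equation}
There are $(n-1)(n-2)/2$ of them. They are distinct, and $|2\cos(\pi l/m)|<c$ for each.

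The separating polynomial is
\begin{eqnarray}
&&Q=y^2\omega(x)+y^4+\lambda^{-2n^2-1},\\
&&\omega=(x^2-c^2/\lambda^2)\,[(x-1)^2-c^2/\lambda^2].\nonumber
\end{eqnarray}
Outside the strips $\omega>0$, and inside them $\omega=O(\lambda^{-2})$. Where the branch enters a strip, one of the last two terms of $Q$ dominates the first. So $Q>0$ on the whole branch. At the points (\ref{nodes}), the first term is negative and of order $\lambda^{-2m^2-2}$. It dominates the other two because $2\le m<n$, so $Q<0$ there.

Let $V(x)$ have degree $n-3$ and distinct roots in $(1/3,2/3)$. As $t$ runs from $0$ to $\infty$, $x$ crosses this interval at least $n$ times while $y$ strictly increases. Thus $V$ vanishes at no fewer than $n(n-3)$ points of the branch. The set $Z=\{R=0,\ QV^2\le0\}$ is therefore finite, and
\begin{equation}
|Z|\ge n(n-3)+\tfrac12(n-1)(n-2)=\tfrac12(3n^2-9n+2).
\end{equation}
The polynomial
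\begin{equation}
G=R^2+\gamma QV^2-\gamma^2
\end{equation}
has degree at most $2n$ and is negative on $Z$ for all $\gamma>0$. On any compact set disjoint from $Z$ it is positive for small $\gamma$. Indeed, $QV^2$ has a positive lower bound near the zeros of $R$ in that set, and $R^2$ has one elsewhere.

We now convert $G$ into a determinant. Enclose $Z$ in a triangle with vertices $\bm a_0,\bm a_1,\bm a_2$, where $\bm a_0$ is not collinear with any two points of $Z$. The polynomial
\begin{equation}
\tilde G(q,s)=(1+q)^{2n}\,G\!\left(\frac{\bm a_0+(q-s)\bm a_1+s\bm a_2}{1+q}\right)
\end{equation}
transfers $G$ to the wedge $0\le\xi\le1$. Rays correspond to segments from $\bm a_0$, and $q=\infty$ to the opposite side. Choose $|Z|+1$ rays, including $\xi=0$ and $\xi=1$, that separate the points of $Z$. Take $\gamma$ so small that $G>0$ on the corresponding segments and on the opposite side. Normalize the coefficient of $q^{2n}$ in $\tilde G$, which is $G(\bm a_1)>0$, to one, and call that of $q^{2n-1}s$ $\theta$. For $N\ge2n+3$ and $z=1+q$, set
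\begin{equation}
P=z^{N-2n-2}(z^2-\theta qs+\theta^2s^2)\,\tilde G+\eta\prod_{l=1}^N(s-l).
\end{equation}
The quadratic factor is at least $3z^2/4$, so for small $\eta>0$ this $P$ has the required sign pattern with $W=|Z|$. The same factor cancels the term $q^{N-1}s$. Writing $P=\sum_mz^mp_m(s)$, we thus have $\deg p_m\le N-m$, $p_N=1$ and $p_{N-1}$ constant. Also $p_0=\ell_1\cdots\ell_N$ is a product of real linear factors with distinct roots.

That plane curves have determinantal representations is classical~\cite{dixon}. We need a real one of a special shape, which we build recursively, much as in Ref.~\cite{plestenjak}. Let $E$ be the $N\times N$ matrix with $E_{ii}=\ell_i$, $E_{i+1,i}=-z$ and zeros further below. Above the diagonal put affine functions $E_{ij}=h_{ij}(s)$, except that $E_{1N}=z+h_{1N}$. Then $\det E$ is a sum over all ways of cutting $1,\dots,N$ into consecutive blocks, where the block $i,\dots,j$ contributes the factor $z^{j-i}E_{ij}$. The coefficients of $z^0$ and $z^N$ are $p_0$ and $1$. For $0<m<N$, the coefficient of $z^m$ is
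\begin{equation}
\sum_{i=1}^{N-m}h_{i,i+m}\,\beta_i+\cdots,\qquad\beta_i=\prod_{l<i}\ell_l\prod_{l>i+m}\ell_l .
\end{equation}
The omitted terms have degree at most $N-m$ and contain only $h_{ij}$ with $j-i<m$. At the root of $\ell_i$ we have $\beta_i\ne0$ and $\beta_j=0$ for $j>i$. The $\beta_i$ are therefore independent, and form a basis of the polynomials of degree below $N-m$. So we can choose the $h_{i,i+m}$, for $m=1,2,\dots$ in turn, to make this coefficient equal to $p_m$. The last step gives the constant $h_{1N}=p_{N-1}$.

Finally, move the last column of $E$ to the front and reverse the signs of rows $2,\dots,N$. The determinant is unchanged. The new matrix has diagonal entries $z+h_{1N},z,\dots,z$, and its other entries are affine in $s$ and independent of $q$. It thus has the form (\ref{M}) with $D=I$ and $X_{ii}=0$. Its block for species $2,\dots,N$ is triangular with eigenvalues $q+1$. Slowing down species 1 completes the proof of (\ref{res2}).

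To see that the windows contain actual steady patterns, take any of the networks constructed above, with the kinetics
\begin{equation}
f_i=\frac{\rho_i}{\rho_i^0}\Big[\sum_jF_{ij}(\rho_j-\rho_j^0)-\Gamma\delta_{i1}(\rho_1-\rho_1^0)^3\Big].
\label{kin}
\end{equation}
Place it on an interval of length $L$ with no-flux ends, where the allowed modes are $q=(l\pi/L)^2$. For large $L$ every window contains an unstable allowed mode, and only finitely many modes are ever unstable. Let $\Pi(q)>0$ be the determinant of the block for species $2,\dots,N$. Small changes of $D_1$ and $F_{11}$ add $\zeta_1q+\zeta_0$ to $P/\Pi$. For generic $\zeta_1$, the allowed modes give pairwise different polynomials $P/\Pi$ in $\xi$. For generic $\zeta_0$, their roots are then simple and no root is shared. After such a change, each loss of stability is due to one simple real eigenvalue $\Lambda$ that crosses zero at nonzero speed.

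The amplitude $\mathcal A$ of this cosine mode in $\rho_1$ obeys, to leading order,
\begin{equation}
\dot{\mathcal A}=\Lambda\mathcal A-\big(g_0+\tfrac34\Gamma\pi_{11}\big)\mathcal A^3 ,
\end{equation}
where $g_0$ does not depend on $\Gamma$. There is no quadratic term, since the cube of the cosine integrates to zero. The number $\pi_{11}$ is the $(1,1)$ entry of the spectral projector of $M$ onto its null vector. It equals $\Pi(q)$ divided by the product of the nonzero eigenvalues of $M$, and so is positive. For large $\Gamma$, all of these finitely many bifurcations are therefore supercritical. By the theorems on bifurcation and exchange of stability at a simple eigenvalue~\cite{cr}, a linearly stable nonuniform steady state branches off whenever a window is entered, from either side. It is asymptotically stable, as is the uniform state between the windows, by the principle of linearized stability for parabolic systems~\cite{lunardi}.

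In summary, the number of times that chemotaxis can switch a Turing pattern on and off is limited by the size and the wiring of the network. One-way chemotaxis between two of the species gives no window. One mutually chemotactic pair gives at most $N-2$ windows, and unrestricted chemotaxis at most $3N^2/8+O(N)$, and both limits are reached. The extremal networks are specially designed, although their windows survive small changes of the parameters. Our upper bounds do not count windows in which the instability is purely oscillatory, and the term of order $N$ in $W_{\rm all}$ remains undetermined. The nonlinear result is local and one-dimensional, so it does not decide between the spots and stripes seen in Refs.~\cite{kb1,kb2}. For experiments, the results suggest that a third species, even one that only reacts and diffuses, can make a uniform--patterned--uniform sequence persist however large the sample is.

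\end{document}
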